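\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\wt}{wt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Pierce--Birkhoff conjecture cannot be repaired with finitely many operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n \ge 4$ we give an explicit continuous piecewise polynomial on $\R^n$ that is not a superposition of piecewise smooth functions of fewer than $n$ variables, even if smooth functions of any number of variables are allowed as well. This settles the piecewise polynomial form of Hilbert's thirteenth problem in these dimensions, and shows that no finite list of piecewise smooth operations can replace the maximum in the Pierce--Birkhoff conjecture. For $n \ge 8$ there are piecewise quadratic examples.
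\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Pierce--Birkhoff conjecture predicted that sums, products, and maxima suffice to build all continuous piecewise polynomials from coordinates and constants. Call a continuous $f : \R^n \to \R$ a \emph{semialgebraic spline} of degree $d$ if $\R^n$ is a finite union of semialgebraic sets on each of which $f$ is a polynomial of degree at most $d$.

\begin{conjecture}[Pierce--Birkhoff]\label{conj:PB}
Every semialgebraic spline on $\R^n$ equals $\max_i \min_j f_{ij}$ for a finite family of polynomials $f_{ij}$.
\end{conjecture}

Lai and Lim \cite{LL} proved this when the sets are polyhedra, and Lai, Lim, and Ren \cite{LLR} have since disproved it in general. One may still hope that the conjecture merely had the wrong list of operations. It is true for $n = 2$ \cite{Mahe}, and max-min combinations of polynomials are closed under sums and products \cite{HI}. So it is equivalent to the assertion that \emph{every semialgebraic spline is a superposition of semialgebraic splines of two variables}. In this form it is an analogue of the Kolmogorov--Arnold theorem, and it raises the question of Hilbert's thirteenth problem: if two variables are not enough, would three do, or thirty? We show that no fixed number will do, and that in general not even one variable can be saved.

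\begin{theorem}[No reduction in the number of variables]\label{thm:main}
For every $n \ge 4$ there is an explicit semialgebraic spline of degree $15$ on $\R^n$ that is not, in any neighborhood of the origin, a superposition of piecewise $C^{16}$ functions each of which has fewer than $n$ variables or fewer than $n$ pieces.
\end{theorem}

The terms are defined in Section~\ref{sec:def}. A smooth function has one piece, so all smooth functions of any number of variables may be used in the superposition. For $n = 4$ the example is as follows. In the variables $x,y,w,z_2$, put $z_1 = w^2 - x^2y^3$ and
\[
F_0 = z_1z_2 - x^4y^7 - 2x^3y^6w, \qquad F_1 = y^7z_2 - z_1^2 + x^8, \qquad F_2 = x^4z_1 - z_2^2 + y^{15}.
\]
The function is $\min(x,y,w,z_1,z_2,F_0,F_1,F_2)$ where this minimum is positive and $x^8z_2^2 > y^{15}z_1^2$, and it is zero elsewhere.

From dimension eight on we can lower both the degree and the smoothness to two. Degree one is impossible by \cite{Ovch}.

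\begin{theorem}[Piecewise quadratic examples]\label{thm:quad}
For every $n \ge 8$ there is a semialgebraic spline of degree $2$ on $\R^n$ that is not, in any neighborhood of the origin, a superposition of piecewise $C^2$ functions each of which has fewer than $n$ variables or at most six pieces.
\end{theorem}

\subsection*{Brief history and prior work}
The conjecture goes back to \cite{BP,HI}. Madden \cite{Madden} reduced it to a statement about pairs of points in the real spectrum, and Lucas, Madden, Schaub, and Spivakovsky \cite{LMSS} related that statement to the existence of connected sets joining the two points; see \cite{LSS} for partial results in dimension three. The counterexample written out in \cite{LLR} is piecewise quadratic in $30$ variables. That paper also reports formally verified counterexamples in dimensions $5$, $6$, and $7$. These results concern the single nonsmooth operation $\max$.

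For superpositions, Kolmogorov \cite{Kol} and Arnold \cite{Arn} showed that continuous functions of one variable, together with addition, generate all continuous functions on a cube. Some regularity is therefore needed in Theorems~\ref{thm:main} and \ref{thm:quad}. The classical negative results, such as Vitushkin's \cite{Vit}, compare the sizes of spaces of smooth functions. They give no information here, since every piece of our target is a polynomial and smooth functions are free.

\subsection*{Our contributions}
We first prove a general obstruction to superposition, and then verify it for two families. From \cite{LLR} we take the shape of the examples, a minimum of polynomials switched on by a sign that low-order polynomials cannot detect, and the use of two nearby points that differ in this sign. The new step treats an arbitrary operation. We join the two points by a path, and bend the image of the path in the domain of the operation until it crosses no wall that matters. This can be done whenever the operation has too few variables or too few pieces.

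As a by-product, Conjecture~\ref{conj:PB} fails for $n = 4$. We do not settle it for $n = 3$. Since $\max(a,b) = (a+b+|a-b|)/2$, the conclusion of Theorem~\ref{thm:main} is false for $n = 2$, and it could hold for $n = 3$ only if the conjecture failed there too.

\section{Superpositions and folds}\label{sec:def}

\begin{definition}[Superpositions]
A function $\Phi$ defined near a point of $\R^m$ is \emph{piecewise $C^r$ with pieces} $\varphi_1,\dots,\varphi_s$ if it is continuous, the $\varphi_j$ are $C^r$ near that point, and $\Phi(y) \in \{\varphi_1(y),\dots,\varphi_s(y)\}$ for all nearby $y$. A \emph{superposition} of functions from a given class is a germ at $0 \in \R^n$ obtained from the coordinates by finitely many steps
\[
h_1,\dots,h_m \longmapsto \Phi(h_1,\dots,h_m),
\]
with $\Phi$ a member of the class defined near $(h_1(0),\dots,h_m(0))$.
\end{definition}

Nothing is assumed about the sets on which the pieces are used. Every semialgebraic spline is piecewise $C^\infty$. For $r \ge 1$, piecewise $C^r$ functions are locally Lipschitz \cite[Corollary~4.1.1]{Sch}.

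We will examine functions along families of points tending to the origin. Let $U$ be open in some Euclidean space, and let $\psi_t : U \to \R^n$, $t > 0$, be continuous maps with $\psi_t = O(t)$. All estimates are for $t \to 0$ and are locally uniform on $U$. Fix a real number $D \ge 2$. A polynomial $P$ on $\R^n$ is \emph{negligible} if $P \circ \psi_t = o(t^D)$. It has \emph{order} $\nu \le D$ and \emph{leading term} $\overline{P}$ if $t^{-\nu} P \circ \psi_t$ converges to a $C^1$ function $\overline{P}$ that is not identically zero.

Let $F_0,\dots,F_k$ be polynomials having orders, such that those of the same order have linearly independent leading terms. Let $V_\nu$ be the span of the $\overline{F}_i$ with $F_i$ of order $\nu$, and let $V = \bigoplus_\nu V_\nu$, a graded space of dimension $k+1$. A polynomial of order $\nu$ is \emph{special} if its leading term lies in $V_\nu$. A \emph{graded hyperplane} is a subspace $W = \bigoplus_\nu W_\nu$ of codimension one in $V$. Finally, for polynomials $g = (g_1,\dots,g_m)$, let $\Q(g)$ be the linear span of all products of two or more of the $g_i$, repetitions allowed.

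\begin{definition}[Folds]\label{def:fold}
These data, together with a set $\Gamma \subseteq U$, are a \emph{fold} for $f : \R^n \to \R$ if the following hold.
\begin{enumerate}[\upshape (a)]
\item Every polynomial is negligible or has an order, and each $F_i$ has order greater than $D-1$.
\item Given finitely many polynomials that are neither negligible nor special, and finitely many graded hyperplanes, there is $\omega \in \Gamma$ at which none of these polynomials has a vanishing leading term, and at which a homogeneous basis of each of these hyperplanes has linearly independent differentials.
\item Given $\omega \in \Gamma$ and $\beta_0,\dots,\beta_k > 0$, every neighborhood of $\omega$ contains points $a,b$ such that, for some $\varepsilon > 0$,
\[
\overline{F}_i(a) = \overline{F}_i(b) = \varepsilon\beta_i \quad (0 \le i \le k), \qquad \liminf_{t \to 0} t^{-D} f(\psi_t(a)) > 0,
\]
and $f(\psi_t(b)) = 0$ for all small $t$.
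\item If $m < n$ and $g_1,\dots,g_m$ are polynomials vanishing at $0$, then the leading terms of the special elements of $\Q(g)$ do not span $V$.
\end{enumerate}
\end{definition}

In our examples the map $(\overline{F}_0,\dots,\overline{F}_k)$ has a fold singularity along $\Gamma$, and $a$, $b$ lie on opposite sheets. Condition (b) says that one can pass from one sheet to the other as soon as one direction in $V$ is left free. Condition (d) will say that fewer than $n$ variables always leave a direction free.

\section{The obstruction}\label{sec:obs}

\begin{theorem}[Folds obstruct superposition]\label{thm:obs}
Suppose $f$ has a fold, and let $r \ge D$ be an integer. Then the germ of $f$ at $0$ is not a superposition of piecewise $C^r$ functions each of which has fewer than $n$ variables or at most $k+1$ pieces.
\end{theorem}

\begin{proof}
Suppose it is. We call the finitely many germs that occur in its construction \emph{nodes}.

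\smallskip
\emph{Step 1: Polynomials attached to nodes.} We attach to each node $h$ a finite set $\mathcal{P}(h)$ of polynomials that agree with $h$ at $0$. A coordinate receives itself. For $h = \Phi(h_1,\dots,h_m)$, translate so that all $h_i(0) = 0$, and discard the pieces with $\varphi_j(0) \ne \Phi(0)$, as they are not used near $0$. For each $g \in \mathcal{P}(h_1) \times \dots \times \mathcal{P}(h_m)$, let $T_j$ be the Taylor polynomial of degree $r$ of $\varphi_j$ at $0$, composed with $g$. Let $\mathcal{P}(h)$ consist of all these $T_j$, for all $g$. We call $(\Phi,g)$ a \emph{stage} and the polynomials $T_j - T_l$ its \emph{jumps}.

For each stage we choose a graded hyperplane $W$, a polynomial $F \in \{F_0,\dots,F_k\}$ with $\overline{F} \notin W$, of order $\mu$ say, and a linear functional $\theta$ on the space of polynomials, so that every jump $T = T_j - T_l$ satisfies:
\begin{enumerate}[\upshape (i)]
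\item $\theta(T) = \langle \nabla\varphi_j(0) - \nabla\varphi_l(0), \theta(g) \rangle$, where $\theta(g) = (\theta(g_1),\dots,\theta(g_m))$;
\item $\theta(T) = 0$ if $T$ has order greater than $\mu$;
\item if $T$ is special of order $\nu$, then $\overline{T} \in W$ when $\nu \ne \mu$, and $\overline{T} - \theta(T)\overline{F} \in W$ when $\nu = \mu$.
\end{enumerate}
Note that $W \supseteq V_\nu$ for all $\nu \ne \mu$, because $W$ is graded.

If $\Phi$ has at most $k+1$ pieces, the jumps span a space of dimension at most $k$. The leading terms of the special jumps then span a graded subspace of $V$ of dimension at most $k$. Take $W$ containing it, any $F$ as above, and $\theta = 0$.

Otherwise $m < n$. By (d) we may take $W$ to contain the leading terms of all special elements of $\Q(g)$. Choose $F$, and let $E$ be the space of polynomials $P$ for which $t^{-\mu} P \circ \psi_t$ converges to an element of $W_\mu$, possibly zero. We claim that $F \notin \R + \Q(g) + E$. Indeed, if $F = c + Q + P$ with $Q \in \Q(g)$ and $P \in E$, then $c = 0$ because the other terms tend to $0$ along $\psi_t$. Thus $Q = F - P$ is special with leading term outside $W$, a contradiction. Take $\theta$ with $\theta(F) = 1$ that vanishes on $\R + \Q(g) + E$. Then (i) holds because $T_j - \varphi_j(0) - \langle \nabla\varphi_j(0), g \rangle \in \Q(g)$. Property (ii) holds because such a $T$ lies in $E$. For (iii), if $\nu = \mu$ and $\overline{T} - c\overline{F} \in W$, then $T - cF \in E$ and so $\theta(T) = c$.

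\smallskip
\emph{Step 2: The two points.} Let $\mathcal{T}$ be the finite set of all non-negligible polynomials that are jumps of some stage or belong to $\mathcal{P}(f)$. Apply (b) to the non-special members of $\mathcal{T}$ and the hyperplanes of all stages, obtaining $\omega \in \Gamma$. By continuity there is a compact neighborhood $U_0$ of $\omega$ such that
\begin{equation}\label{eq:small}
|\overline{T}(v)| > |\theta(T)|\,|\overline{F}(v) - \overline{F}(v')| \qquad (v,v' \in U_0)
\end{equation}
for every non-special $T \in \mathcal{T}$ and the pair $(\theta,F)$ of every stage. A basis of each $W$ is part of a coordinate system at $\omega$. So there is a neighborhood $U_1 \subseteq U_0$ of $\omega$ with this property: two points of $U_1$ at which all $\overline{F}_i$ agree can be joined, for each $W$, by a path in $U_0$ along which every element of $W$ is constant.

The leading term of each special $T \in \mathcal{T}$ is a nonzero linear form in the $\overline{F}_i$. Choose positive $\beta_0,\dots,\beta_k$ at which none of these forms vanishes, and take $a,b \in U_1$ as in (c). Then
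\begin{equation}\label{eq:nonzero}
\overline{T}(a) \ne 0 \quad\text{and}\quad \overline{T}(b) \ne 0 \qquad\text{for all } T \in \mathcal{T}.
\end{equation}

\smallskip
\emph{Step 3: One polynomial serves both points.} We claim that along some sequence $t \to 0$, each node $h$ has a $P_h \in \mathcal{P}(h)$ with
\begin{equation}\label{eq:claim}
h - P_h = o(t^D) \qquad\text{at both } \psi_t(a) \text{ and } \psi_t(b).
\end{equation}
We argue by induction, passing to subsequences. Coordinates are trivial. Let $h = \Phi(h_1,\dots,h_m)$ and $g = (P_{h_1},\dots,P_{h_m})$. As $\Phi$ is Lipschitz, $h = \Phi \circ g + o(t^D)$ at both points. Let $W,F,\mu,\theta$ belong to the stage $(\Phi,g)$, and let $\gamma \subseteq U_0$ be a path from $a$ to $b$ along which $W$ is constant. We bend its image in $\R^m$ by setting
\[
G_t(v) = g(\psi_t(v)) - t^\mu \bigl( \overline{F}(v) - \overline{F}(a) \bigr)\, \theta(g), \qquad v \in \gamma.
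\]
The correction vanishes at $v = a$ and $v = b$. Since $g \circ \psi_t = O(t)$, $\mu > D - 1 \ge 1$, and $r \ge D$, Taylor's formula and (i) give, for $T = T_j - T_l$,
\[
(\varphi_j - \varphi_l)(G_t(v)) = T(\psi_t(v)) - t^\mu \theta(T) \bigl( \overline{F}(v) - \overline{F}(a) \bigr) + o(t^D)
\]
uniformly on $\gamma$. Suppose $T$ is not negligible, and let $\nu$ be its order. After division by $t^\nu$, the right side converges uniformly to
\[
\overline{T}(v) \quad\text{if } \nu \ne \mu, \qquad\qquad \overline{T}(v) - \theta(T)\bigl( \overline{F}(v) - \overline{F}(a) \bigr) \quad\text{if } \nu = \mu,
\]
where we use (ii) when $\nu > \mu$. This limit has no zero on $\gamma$. For non-special $T$ this follows from \eqref{eq:small}. For special $T$ the limit is constant on $\gamma$ by (iii), and so equals $\overline{T}(a) \ne 0$.

Call $j$ and $l$ equivalent if $T_j - T_l$ is negligible. We have shown that, for small $t$, inequivalent pieces never agree on $G_t(\gamma)$. For each equivalence class, consider the set of $v \in \gamma$ at which $\Phi(G_t(v)) = \varphi_j(G_t(v))$ for some $j$ in the class. These sets are closed and disjoint, and they cover $\gamma$. Hence one of them is all of $\gamma$. Along a subsequence its class does not depend on $t$, and $P_h = T_j$ satisfies \eqref{eq:claim} for any $j$ in that class.

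\smallskip
\emph{Step 4: The contradiction.} Since $f(\psi_t(b)) = 0$, we have $P_f(\psi_t(b)) = o(t^D)$ along our sequence. By \eqref{eq:nonzero}, $P_f$ is negligible. Then \eqref{eq:claim} gives $f(\psi_t(a)) = o(t^D)$ along the sequence, contrary to (c).
\end{proof}

\section{Explicit examples in all dimensions from four}\label{sec:explicit}

Fix $n \ge 4$ and let $k = n-2$. The coordinates on $\R^n$ are $x,y,w,z_2,\dots,z_k$, and we set
\[
z_0 = x^4, \qquad z_1 = w^2 - x^2y^3, \qquad z_\infty = y^7.
\]
Define $B_i = B_i^+ - B_i^-$, with the terms in the order displayed, by
\[
B_0 = z_{k-1}z_k - z_0z_\infty, \qquad B_1 = z_\infty z_k - z_1^2, \qquad B_j = z_{j-1}z_{j-2} - z_j^2 \quad (2 \le j \le k).
\]
Counting factors gives
\begin{equation}\label{eq:circuit}
B_0^+ B_1^+ \cdots B_k^+ = B_0^- B_1^- \cdots B_k^-.
\end{equation}
Let $p$ be the even and $q$ the odd member of $\{k-1,k\}$. Put
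\[
F_0 = B_0 - 2x^3y^6w, \qquad F_p = B_p + y^{15}, \qquad F_q = B_q + x^8, \qquad F_j = B_j \quad (j \ne 0,p,q),
\]
and $H = x^8z_p^2 - y^{15}z_q^2$. Finally, let $f_0 = \min(x,y,w,z_1,\dots,z_k,F_0,\dots,F_k)$ and
\[
f = \begin{cases} f_0 & \text{if } f_0 > 0 \text{ and } H > 0, \\ 0 & \text{otherwise}. \end{cases}
\]

The variable $w$ plays the role of $xy^{3/2}$. It supplies the last term of $F_0$ without supplying $y^{1/2}$ itself, which would detect the sign of $H$. Treating $z_1$ as a variable of higher weight than $w^2$ is the device of key polynomials \cite{Mac}, or overweight deformations \cite{Tei}.

\begin{lemma}
The function $f$ is a semialgebraic spline of degree $15$.
\end{lemma}

\begin{proof}
For continuity it suffices to show that $H \ne 0$ wherever $f_0 > 0$. Suppose $f_0 > 0$ and $H = 0$, and put $\phi = x^8/z_q^2 = y^{15}/z_p^2$. Since $z_1 > 0$,
\[
(x^3y^6w)^2 > x^8y^{15} = (\phi B_0^+)^2.
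\]
So $F_0 > 0$ gives $B_0^-/B_0^+ < 1 - 2\phi$, and in particular $\phi < 1/2$. The inequalities $F_j > 0$ give $B_j^+/B_j^- > 1 - \phi$ for $j = p,q$, and $B_j^+/B_j^- > 1$ for the other $j \ge 1$. By \eqref{eq:circuit}, $B_0^-/B_0^+ > (1-\phi)^2 > 1 - 2\phi$, a contradiction.
\end{proof}

We now introduce weights. Let
\[
s_j = (-1)^j 2^{k-j} \quad (0 \le j \le k), \qquad s_\infty = -2^k - s_k, \qquad M = 4(s_p - s_\infty), \qquad \alpha_j = \frac{s_j - s_\infty}{M}.
\]
The $\alpha_j$ are distinct and $\alpha_\infty = 0$. Among $\alpha_1,\dots,\alpha_k$ the smallest is $\alpha_1$ and the largest is $\alpha_2$. Moreover
\[
0 < \alpha_1 < \alpha_2 < \alpha_0 = \alpha_p + \alpha_q < \tfrac12, \qquad \alpha_p = \tfrac14, \qquad \alpha_2 - \alpha_1 < \tfrac14.
\]
The last inequality holds because $s_2 - s_1 = 3 \cdot 2^{k-2}$ and $M \ge 2^{k+2}$. Set
\[
\wt y = 1, \qquad \wt z_j = 7 + \alpha_j, \qquad \wt x = (7+\alpha_0)/4, \qquad \wt w = \wt x + \tfrac32.
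\]
These agree with the definitions of $z_0$ and $z_\infty$, and $\wt z_1 > 2\wt w$. The \emph{standard monomials}
\[
w^\epsilon x^i y^l z_1^{e_1} \cdots z_k^{e_k}, \qquad \epsilon \in \{0,1\},
\]
form a basis of the polynomial ring, and each has a weight. Both terms of $B_i$ have weight $d_i$, where
\[
d_0 = 14 + \alpha_0, \qquad d_j = 14 + 2\alpha_j \quad (1 \le j \le k).
\]
The $d_i$ are distinct, since $s_p + s_q$ is odd, and they lie in $[d_1,d_2]$. For $i = 0,p,q$, the third term of $F_i$ has weight $d_i + \frac12$. We take
\begin{equation}\label{eq:D}
D = d_2 + \tfrac12, \qquad\text{so that}\qquad D < d_1 + 1 < 16.
\end{equation}

When $k = 3$ there is one more binomial to keep track of, $B_* = z_\infty z_2 - z_1z_3$, whose terms have weight $d_* = 14 + \frac{9}{36}$. In this case $p = 2$, $q = 3$, and
\begin{equation}\label{eq:k3}
(\alpha_0,\alpha_1,\alpha_2,\alpha_3) = \tfrac{1}{36}(15,3,9,6).
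\end{equation}
In particular $d_*$ differs from every $d_i$, and $d_* < d_q$. For $k \ne 3$, all mention of $B_*$ is to be ignored.

\begin{lemma}[Coincidences of weights]\label{lem:ties}
Two distinct standard monomials of the same weight, at most $D$, are the two terms of some $B_i$ or of $B_*$. No standard monomial has weight $d_* + \frac12$.
\end{lemma}

\begin{proof}
Formally replace $w$ by $xy^{3/2}$ and $x^4$ by $z_0$. This writes each standard monomial, injectively and with the same weight, as $x^\rho y^\lambda Z$, where $0 \le \rho \le 3$, $\lambda \in \frac12\mathbb{Z}$, and $Z$ is a monomial in $z_0,\dots,z_k$. Call it \emph{odd} if $\lambda \notin \mathbb{Z}$, and \emph{even} otherwise. An odd monomial has $\lambda \ge \frac32$, and if it has $\rho = 0$ then $z_0$ divides $Z$.

Assume that the weight is at most $D$. Then $\deg Z \le 2$. If $\deg Z = 2$, then $\wt Z \ge d_1$, so \eqref{eq:D} forces $\rho = \lambda = 0$. The weight determines $\rho$, because $M \wt(y^\lambda Z)$ is an integer while $4M\wt x$ is an odd integer. Let $\alpha(Z)$ be the sum of the $\alpha_j$ over the factors of $Z$. The fractional part of $\wt(y^\lambda Z)$ is $\alpha(Z) \le 2\alpha_0$ for an even monomial, and $\alpha(Z) + \frac12$ for an odd one.

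Suppose an even and an odd monomial have the same weight. The even one has $\alpha(Z) \ge \frac12 > \alpha_0$, hence $\deg Z = 2$ and $\rho = 0$. The odd one then has $Z = z_0$ and fractional part $\alpha_0 + \frac12 > 2\alpha_0$, which is impossible.

So two distinct monomials of the same weight have the same parity, and have $\alpha(Z) = \alpha(Z')$ with $Z \ne Z'$. One of $Z,Z'$ must have degree two, so both monomials are even and have $\rho = 0$. Comparing weights, they have the form $z_az_b$ and $z_cz_d$, with indices in $\{0,\dots,k,\infty\}$, and
\[
s_a + s_b = s_c + s_d, \qquad \{a,b\} \cap \{c,d\} = \varnothing.
\]
It remains to solve this equation.

First let all indices be finite. The numbers $s_0,\dots,s_k$ have distinct $2$-adic valuations, so the largest index $j$ occurs twice: $2s_j = s_c + s_d$ with $c,d < j$ and $c \ne d$. Comparing valuations again, one of $c,d$ is $j-1$, and then the other is $j-2$. This gives $B_j$.

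Otherwise, as $s_\infty$ is the smallest of all the numbers, it occurs once: $s_\infty + s_b = s_c + s_d$. The only odd numbers are $s_\infty$ and $s_k$, so either $b = k$ or, say, $c = k$. If $b = k$, then $s_c + s_d = 2s_1$, so $c = d = 1$, which gives $B_1$. If $c = k$, the equation becomes $s_b + s_{k-1} = s_0 + s_d$. Its trivial solution $b = 0$, $d = k-1$ gives $B_0$. By the finite case, its only other solution is $b = k-1 = 2$, $d = 1$, which gives $B_*$.

Finally, let $k = 3$. A monomial of weight $d_* + \frac12$ would have $\rho = 0$ and fractional part $\frac{27}{36}$. By \eqref{eq:k3} this is not a sum of at most two of the $\alpha_j$, and it is not $\alpha_0 + \frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct a fold for $f$. Since $D < 16$ and $k+1 = n-1$, Theorem~\ref{thm:obs} then finishes the proof.

\smallskip
\emph{The maps $\psi_t$.} For $(u,\xi) \in U = \R \times \R^k$, define $\psi_t(u,\xi)$ by
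\[
y = t, \qquad x = t^{\wt x} e^{\alpha_0 u/4}, \qquad z_j = t^{\wt z_j} \exp\bigl(\alpha_j u + t^{1/2}\xi_j\bigr) \quad (1 \le j \le k), \qquad w = (x^2y^3 + z_1)^{1/2}.
\]
Then $\psi_t = O(t)$ and $w = xy^{3/2}(1 + o(1))$. A standard monomial of weight $\nu$ is negligible if $\nu > D$. Otherwise it has order $\nu$, and its leading term is an exponential in $u$.

We have $B_i^+/B_i^- = \exp(t^{1/2}\eta_i)$, where, with $\xi_0 = 0$,
\[
\eta_1 = \xi_k - 2\xi_1, \qquad \eta_j = \xi_{j-1} + \xi_{j-2} - 2\xi_j \quad (2 \le j \le k), \qquad \eta_0 = -\eta_1 - \dots - \eta_k.
\]
The forms $\eta_1,\dots,\eta_k$ are independent: if $\xi \ne 0$ and $j$ is the first index maximizing $|\xi_j|$, then $\eta_j \ne 0$. Hence any $k$ of $\eta_0,\dots,\eta_k$ are independent. The polynomial $F_i$ has order $d_i + \frac12 > D - 1$ and leading term $\overline{F}_i = e^{(d_i - 14)u} R_i$, where
\[
R_0 = \eta_0 - 2, \qquad R_p = \eta_p + e^{-u/2}, \qquad R_q = \eta_q + e^{u/2}, \qquad R_j = \eta_j \quad (j \ne 0,p,q).
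\]
Consequently
\begin{equation}\label{eq:cosh}
R_0 + \dots + R_k = 2\cosh(u/2) - 2.
\end{equation}
Let $\omega$ be the unique point at which $u = 0$ and all $R_i = 0$, and let $\Gamma = \{\omega\}$. For $k = 3$, the ratio of the two terms of $B_*$ is $B_0^-B_2^-/(B_0^+B_2^+)$. So $B_*$ has order $d_* + \frac12$, and its leading term is a positive multiple of $-\eta_0 - \eta_2$, which equals $-1$ at $\omega$.

\smallskip
\emph{Conditions (a) and (b).} In the basis of standard monomials, replace each $B_i^+$ by $F_i$, and replace $z_\infty z_2$ by $B_*$ if $k = 3$. The result is again a basis $\mathcal{B}$, as no other term of $F_i$ or $B_*$ is among those replaced. By Lemma~\ref{lem:ties}, for each $\nu \le D$ the elements of $\mathcal{B}$ of order $\nu$ consist either of $B_*$ alone, or of at most one monomial and at most one $F_i$. The leading terms of the monomials and of $B_*$ are nonzero at $\omega$, while those of the $F_i$ vanish there. Hence elements of $\mathcal{B}$ of the same order have independent leading terms. This proves (a). It also shows that a leading term vanishes at $\omega$ only if the polynomial is special.

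The orders of the $F_i$ are distinct, so a graded hyperplane is spanned by $k$ of the $\overline{F}_i$. Their differentials at $\omega$ are independent because the corresponding $\eta_i$ are. This proves (b).

\smallskip
\emph{Condition (c).} By \eqref{eq:cosh}, the equations $\overline{F}_i = \varepsilon\beta_i$ have a solution $\xi$, necessarily unique, exactly when
\[
2\cosh(u/2) - 2 = \varepsilon \sum_i \beta_i e^{-(d_i - 14)u}.
\]
For small $\varepsilon > 0$ this has a positive and a negative root, both tending to $0$ with $\varepsilon$. Let $a$ and $b$ be the corresponding points; they tend to $\omega$. At both points, every polynomial in the definition of $f_0$ has order at most $D$ and a positive leading term. Also
\[
\frac{H}{z_p^2z_q^2} = t^{1/2}\bigl( e^{u/2} - e^{-u/2} + o(1) \bigr),
\]
so for small $t$, $H$ is positive at $\psi_t(a)$ and negative at $\psi_t(b)$. This proves (c).

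\smallskip
\emph{Condition (d).} Suppose it fails for $g = (g_1,\dots,g_m)$. Then for each $i$ there is $P_i \in \Q(g)$ that equals $F_i$ plus a combination of elements of $\mathcal{B}$ that are negligible or of higher order. In particular,
\begin{equation}\label{eq:crude}
P_i - B_i \text{ is a combination of standard monomials of weight greater than } d_i.
\end{equation}
If $d_i \ge d_q$, then $B_*$ does not occur in $P_i$. After subtracting multiples of the $P_l$ with $d_l > d_i$, we may therefore assume that
\begin{equation}\label{eq:fine}
P_i - F_i \text{ is a combination of standard monomials of weight greater than } d_i + \tfrac12 \qquad (i = p,q).
\end{equation}

Since $m < n$, the origin is not an isolated point of the complex zero set of $g$. Take a sequence of nonzero points $\zeta \to 0$ in this set. Each $P_i$ lies in the square of the ideal $(g_1,\dots,g_m)$, so it vanishes at $\zeta$ along with its first derivatives. Put
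\[
\tau = \max \bigl\{ |X(\zeta)|^{1/\wt X} : X = x,y,w,z_1,\dots,z_k \bigr\}.
\]
Then $0 < \tau \to 0$, and a standard monomial of weight $\nu$ is $O(\tau^\nu)$ at $\zeta$.

Give the polynomial ring a multigrading in which $x,y,z_2,\dots,z_k$ have linearly independent degrees and $w^2$ has the degree of $x^2y^3$. Then $z_1$, and hence every standard monomial, is homogeneous. If $\chi$ is an affine function of the multidegree, the operator that multiplies each homogeneous component by the value of $\chi$ is a first-order differential operator. It therefore sends $P_i$ to a polynomial vanishing at $\zeta$.

For $1 \le j \le k$, the two or three terms of $F_j$ have affinely independent multidegrees. Indeed, for $j \ge 2$ only one term involves $z_j$, for $j = 1$ only one term involves $z_k$, and in each case the remaining terms have distinct multidegrees. So we can choose $\chi$ to keep any one term of $F_j$ and annihilate the others. By \eqref{eq:crude} and \eqref{eq:fine} we obtain, at $\zeta$,
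\[
z_j^2 = o(\tau^{d_j}) \quad (1 \le j \le k), \qquad x^8 = o(\tau^{d_q + 1/2}), \qquad y^{15} = o(\tau^{d_p + 1/2}).
\]
That is, $X = o(\tau^{\wt X})$ for $X = x,y,z_1,\dots,z_k$. The same holds for $X = w$, since $w^2 = x^2y^3 + z_1$ and $\wt z_1 > 2\wt w$. This contradicts the definition of $\tau$.
\end{proof}

\section{Piecewise quadratic examples}\label{sec:quad}

The construction here is a variant of the one in \cite{LLR}, with a Gram matrix in place of the product of two symmetric matrices, followed by a general linear section. Given $n \ge 8$, choose $\ell \ge 3$ such that
\[
c + 2 \le n \le \ell(2\ell - 1), \qquad\text{where } c = \ell(\ell+1)/2.
\]
These ranges begin with $[8,15]$, $[12,28]$, $[17,45]$ and cover all $n \ge 8$.

Let $E = \R^{2\ell-1}$, with the diagonal form $\langle \cdot,\cdot \rangle$ having $\ell$ entries $1$ followed by $\ell-1$ entries $-1$. For $X = (X_1,\dots,X_\ell) \in E^\ell$, put $X_0 = -X_1 - \dots - X_\ell$ and
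\[
F_{ij} = -\langle X_i,X_j \rangle \qquad (0 \le i < j \le \ell).
\]
These $c$ quadratic forms are a basis of the span $V$ of the entries of the Gram matrix. For $\lambda \in \R^\ell$ and $\lambda_0 = 0$ we have
\begin{equation}\label{eq:gram}
G_\lambda \coloneqq \Bigl\langle \sum_i \lambda_iX_i, \sum_i \lambda_iX_i \Bigr\rangle = \sum_{i<j} (\lambda_i - \lambda_j)^2 F_{ij}.
\end{equation}
Let $H$ be the determinant formed from the first $\ell$ coordinates of $X_1,\dots,X_\ell$. If all $F_{ij} > 0$, then $G_\lambda > 0$ for all $\lambda \ne 0$, and so $H \ne 0$. Hence
\[
f = \begin{cases} \min_{i<j} F_{ij} & \text{if all } F_{ij} > 0 \text{ and } H > 0, \\ 0 & \text{otherwise} \end{cases}
\]
is a semialgebraic spline of degree two. Our example is its restriction to an $n$-dimensional subspace.

Let $\N \subseteq E_\C^\ell$ be the variety of tuples that span an isotropic subspace. Let $\N^\circ$ be the open subset where the span has the maximal dimension $\ell - 1$. It is one orbit of $\mathrm{SO}(E_\C) \times \mathrm{GL}_\ell(\C)$, so it is smooth, and it has real points. Each $\omega \in \N^\circ$ satisfies a linear relation $\sum \lambda_i\omega_i = 0$, unique up to scale, and we write $G_\omega = G_\lambda$.

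\begin{lemma}[The null cone]\label{lem:null}
The variety $\N$ is irreducible and Cohen--Macaulay of codimension $c$. The real polynomials of degree at most two that vanish on it are the elements of $V$. At a real point $\omega \in \N^\circ$:
\begin{enumerate}[\upshape (i)]
\item the elements of $V$ with vanishing differential are the multiples of $G_\omega$;
\item the differentials of $H$ and of the elements of $V$ span the conormal space of $\N$;
\item if a real vector $\xi$ is annihilated by the differentials of $V$ but not by $dH$, then $G_\omega(\xi) > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\N = \mathrm{SO}(E_\C) \cdot \Lambda^\ell$ for a maximal isotropic subspace $\Lambda$. So $\N$ is irreducible of dimension $\ell(\ell-1)/2 + \ell(\ell-1)$, which gives codimension $c$. Kempf's theorem \cite{Kempf} states that if a connected complex reductive group $G$ acts linearly on a vector space, and $S$ is a subspace that is a completely reducible module for a parabolic subgroup, then $G \cdot S$ is normal and Cohen--Macaulay. It applies to $S = \Lambda^\ell$, since $\Lambda$ is irreducible under its stabilizer.

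The variety $\N$ is stable under scaling each $X_i$, so it suffices to consider multihomogeneous polynomials vanishing on it. There are none of degree less than two. A quadratic form in $X_i$ that vanishes on all isotropic vectors is a multiple of $\langle X_i,X_i \rangle$. For a bilinear form in $X_i,X_j$, setting $X_i = X_j$ shows that the symmetric part is a multiple of $\langle X_i,X_j \rangle$. The skew part then vanishes on all isotropic planes. Such planes exist because $\ell \ge 3$, and they span the irreducible module $\bigwedge^2 E_\C$, so the skew part is zero.

For a symmetric matrix $(a_{ij})$, the form $\sum a_{ij} \langle X_i,X_j \rangle$ is singular at $\omega$ exactly when each row of the matrix is a relation among the $\omega_j$. This gives (i).

Now let $\Lambda$ be the real span of the $\omega_j$, and take $\eta \in \Lambda^\perp \setminus \Lambda$, so that $\langle \eta,\eta \rangle > 0$. Choose $i$ with $\lambda_i \ne 0$, and let $\xi^0$ be the tuple with $\eta$ in position $i$ and zeros elsewhere. The differentials of $V$ annihilate $\xi^0$. The vectors $\eta$ and $\omega_j$, $j \ne i$, form a basis of $\Lambda^\perp$. The form is positive semidefinite on $\Lambda^\perp$, so this space projects injectively to the first $\ell$ coordinates. Hence $dH(\xi^0) \ne 0$. As $H$ vanishes on $\N$, (ii) follows from (i) by counting dimensions.

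A vector $\xi$ as in (iii) has the form $\xi' + a\xi^0$, with $\xi'$ tangent to $\N$ and $a \ne 0$. Differentiating the linear relation along $\N^\circ$ gives $\sum \lambda_j\xi'_j \in \Lambda$. So $G_\omega(\xi) = a^2\lambda_i^2 \langle \eta,\eta \rangle > 0$.
\end{proof}

\begin{lemma}[A general section]\label{lem:L}
There is a real $n$-dimensional subspace $L \subseteq E^\ell$ such that:
\begin{enumerate}[\upshape (i)]
\item $\N \cap L_\C$ is irreducible, and its ideal is generated by the restriction of the ideal of $\N$;
\item the form $\sum_{i=1}^\ell \langle X_i,X_i \rangle$ is nondegenerate on $L$;
\item $L$ meets $\N^\circ$ transversally at $c$ real points $\omega$ whose forms $G_\omega$ are a basis of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $n - c \ge 2$, Bertini's theorem shows that a general section is irreducible and generically reduced. It is also Cohen--Macaulay, hence reduced. So (i) and (ii) hold on a nonempty Zariski open subset of the Grassmannian. Condition (iii) is stable under small real perturbations of $L$, so it suffices to find one $L$ satisfying it.

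Take $c$ general real points of $\N^\circ$. Every $\lambda \ne 0$ occurs as a relation, so their forms $G_\omega$ are a basis of $V$. Since $\N$ spans $E_\C^\ell$, any $c-1$ of the points are independent modulo the tangent space at the remaining one. As $n \ge c+1$, a general $n$-dimensional subspace containing the points is transversal at each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We construct a fold for the restriction of $f$ to $L \cong \R^n$. Take $U = L$, $\psi_t(X) = tX$, $D = 2$, and the $c$ forms $F_{ij}$. Let $\Gamma$ be the set of real points at which $L$ meets $\N^\circ$ transversally. At such a point, the conormal space of $\N$ restricts injectively to $L$. So by Lemma~\ref{lem:null}(i) an element of $V$ that vanishes on $L$ is a multiple of every $G_\omega$, $\omega \in \Gamma$, and is therefore zero. Thus the $F_{ij}$ remain independent on $L$. The leading term of a polynomial is its lowest nonzero homogeneous part, and (a) is clear.

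The set $\Gamma$ is a nonempty open set of smooth real points of the irreducible variety $\N \cap L_\C$, so it is Zariski dense there. By Lemmas~\ref{lem:null} and \ref{lem:L}(i), a non-special leading term does not vanish identically on this variety. By Lemma~\ref{lem:L}(iii), a hyperplane $W \subset V$ does not contain $G_\omega$ for general $\omega$. When $G_\omega \notin W$, a basis of $W$ has independent differentials at $\omega$. This proves (b).

For (c), fix $\omega \in \Gamma$, positive numbers $\beta_{ij}$, and a complement $W$ of $G_\omega$ in $V$. Let $\beta$ be the linear functional on $V$ with $\beta(F_{ij}) = \beta_{ij}$. By \eqref{eq:gram}, $\beta(G_\omega) > 0$. By Lemma~\ref{lem:null}(ii), a basis of $W$ together with $H$ extends to local coordinates on $L$ at $\omega$. Let $X(\varepsilon,s)$ be the point at which each $F \in W$ equals $\varepsilon\beta(F)$, $H$ equals $s$, and the other coordinates have their values at $\omega$. Since $G_\omega(X) = G_\omega(X - \omega)$, we have $G_\omega(X(\varepsilon,0)) = O(\varepsilon^2)$. Lemma~\ref{lem:null}(iii) gives $G_\omega(X(0,\pm s_0)) > 0$ for any small $s_0 > 0$. For small $\varepsilon > 0$, the equation
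\[
G_\omega(X(\varepsilon,s)) = \varepsilon\beta(G_\omega)
\]
therefore has a root in $(0,s_0)$ and a root in $(-s_0,0)$. The corresponding points $a$ and $b$ satisfy $F_{ij} = \varepsilon\beta_{ij}$ for all $i < j$. Moreover $f(ta) = t^2\varepsilon \min \beta_{ij}$ and $f(tb) = 0$.

For (d), the quadratic part of an element of $\Q(g)$ is a quadratic form in the linear parts of $g_1,\dots,g_m$. When $m < n$, such forms make up a vector space of degenerate forms on $L$. By Lemma~\ref{lem:L}(ii), this space does not contain $V$.

Theorem~\ref{thm:obs} now applies with $r = 2$ and $k + 1 = c \ge 6$.
\end{proof}

\section{Conclusion}

Any finite list of piecewise smooth operations involves a bounded number of variables. So by Theorem~\ref{thm:quad}, adding such a list to sums, products, and maxima will never generate even the piecewise quadratic functions in all dimensions.

This bears on the application that motivated \cite{LL}. Transformers with ReLU activation and without normalization layers are semialgebraic splines \cite{LLL}, and by \cite{LLR} they do not exhaust them. Our results show that a different choice of activation cannot close the gap. A finite network may use arbitrary smooth layers, such as softmax or layer normalization with its usual positive regularizing constant, and arbitrary piecewise smooth activations of fewer than $n$ inputs. It still cannot compute exactly the spline of Section~\ref{sec:explicit} on $\R^n$, whatever its depth and width.

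\end{document}
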